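\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\heading}[1]{\refstepcounter{section}\bigskip
\begin{flushleft}{\large\bf\thesection. #1}\end{flushleft}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\sQ}{{}^\star Q}
\newcommand{\sQb}{{}^\star\bar Q}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Twisted $N=8$, $D=2$ super Yang--Mills theory as an\\[6pt]
exact Hodge--type cohomological theory on the lattice}\\
\bigskip\bigskip
{\small\bf Abstract}
\end{center}

\begin{quotation}
\noindent{\small The Hodge--type structure of twisted $N=8$, $D=2$
super--Yang--Mills theory is realized exactly at non--zero lattice spacing.
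For every compact connected gauge group we construct, on admissible fields, a
gauge invariant, exponentially local and doubler--free lattice action with the
correct classical continuum limit. Action and measure are invariant under all
four shift and co--shift supercharges and under the $\star$--operation relating
them, and the algebra closes off--shell. The same construction keeps two
supercharges of the $N=4$ theory and eight of the $N=16$ theory. In each case
this is twice the number kept by the orbifold lattices, and it is the largest
number whose algebra contains no translations.}
\end{quotation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\heading{Introduction}

A cohomological field theory is of Hodge type if its nilpotent supercharges come
in pairs which behave like the operators $d$ and $\delta=\pm\star d\,\star$ of
differential geometry. The notion grew out of the study of co--BRST cohomology
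\cite{vH}. Geyer and M\"ulsch \cite{GM1} found a non--abelian example, namely
the twist of $N=8$, $D=2$ super--Yang--Mills theory (SYM) which descends from
the Blau--Thompson model \cite{BT}. Here $N$ counts supercharges, so this is the
$(4,4)$ theory. Its bosons are a gauge field $A_\mu$, a vector $V_\mu$ and a
complex scalar $\phi$. Its $N_T=4$ scalar supercharges obey
\begin{equation}\label{alg}
\{Q,\sQb\}=-\{\bar Q,\sQ\}=2\delta_G(\phi),\qquad
\sQb=\star\,Q\,\star,\qquad \sQ=-\star\bar Q\,\star,
\end{equation}
and all other anticommutators vanish. The gauge transformation $\delta_G(\phi)$
takes the place of the Laplacian. In \cite{GM1} the non--zero anticommutators
were obtained on--shell. The same authors later described an $N_T=8$ analogue in
$N=16$, $D=2$ SYM \cite{GM2}.

These results concern the unregularized theory, and it is natural to ask whether
(\ref{alg}) can be maintained in the presence of a cutoff. No translation occurs
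in (\ref{alg}), so the failure of the Leibniz rule on a lattice is not an
obstacle. Nevertheless, the known lattice actions keep at most half of the
scalar supercharges. The orbifold lattices \cite{CKKU,KU} keep $N/4$
supercharges, and Sugino's lattices \cite{Sug} keep one or two. To our knowledge
$N/4$ is still the best result; see the review \cite{CKU} and, for recent work,
\cite{SJS}. The link approach \cite{DKKN} aims at all supercharges, but it uses
a modified Leibniz rule and its actions coincide with orbifold actions
\cite{DM}. We consider only ordinary symmetries of action and measure. The
difficulty is visible in \cite{GM1}: the shift sends $A_\mu$ to $\psi_\mu$,
whereas the co--shift sends it to $\epsilon_{\mu\nu}\psi^\nu$, which naturally
lives on the dual lattice.

In this paper we overcome this difficulty. Let $G$ be any compact connected
group. On a periodic square lattice with spacing $a$ we consider admissible
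fields, for which the field strength and $V_\mu$ are bounded by constants of
order $\varepsilon/a^2$ and $\varepsilon/a$. The number $\varepsilon>0$ does not
depend on the size of the lattice. We construct an action $S$, with finitely
many fields per site, which has the following properties:
\begin{itemize}
\item[(i)] It is gauge invariant and exponentially local, uniformly in the
fields $A_\mu$, $V_\mu$ and in the size of the lattice.
\item[(ii)] Four odd derivations $Q,\bar Q,\sQ,\sQb$ and an involution $\star$
satisfy (\ref{alg}) off--shell. They leave $S$ and the measure invariant.
\item[(iii)] Its classical continuum limit is twisted $N=8$, $D=2$ SYM.
\item[(iv)] It has no doublers.
\end{itemize}
The construction extends to $N=4$ and $N=16$, the closure being on--shell in the
latter case. The numbers of exact supercharges then compare as follows:
\begin{center}
\begin{tabular}{l|ccc}
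 & $N=4$ & $N=8$ & $N=16$\\ \hline
orbifold lattices \cite{CKKU,KU} & 1 & 2 & 4\\
this paper & 2 & 4 & 8
\end{tabular}
\end{center}
The last row cannot be exceeded by a subalgebra without translations. Indeed, the
coefficient of $\partial_1$ in the anticommutator is a non--degenerate symmetric
form on the $N$ supercharges, and such a subalgebra is isotropic for it. We make
no claim about the quantum continuum limit. The role of the boundary of the
admissible region in the Ward identities is stated in Section 4.

Several ingredients are borrowed. We regard link variables as points of
Jeffrey's extended moduli space \cite{Jef}, with the Atiyah--Bott form
\cite{AB}. Complex structures on moduli spaces for surfaces with boundary were
studied by Donaldson \cite{Don}. The field $V_\mu$ is introduced by the
hyperk\"ahler extension of Feix and Kaledin \cite{FK}, in the form given by
projective superspace \cite{GK}. The relation between hyperk\"ahler geometry and
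extended supersymmetry is also well known \cite{ST,FKS}. Exponential locality on
admissible fields is the standard familiar from overlap fermions \cite{Ov}. What
we add is the proof that these structures can be made local with uniform bounds
and have the right continuum limit, and the lattice theories which result.

The paper is arranged as follows. Section 2 constructs a local Hodge operator on
link variables and shows that it cannot have finite range. Section 3 introduces
the lattice version of $A_\mu\pm iV_\mu$. Section 4 gives the supercharges, the
action and the $\star$--operation, and proves (i) and (ii). Section 5 proves
(iii) and (iv) and treats $N=4$ and $N=16$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\heading{A local Hodge operator for lattice gauge fields}

Our first aim is an operator $J$ which acts on variations of link variables as
the Hodge operator, $*dx^1=dx^2$, $*dx^2=-dx^1$, acts on one--forms. It has to
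be an integrable complex structure, gauge covariant and local.

We put $a=1$ and $\Lambda=(\mathbb Z/L\mathbb Z)^2$, $L\ge4$. Let
$\langle\,,\rangle$ be an invariant positive inner product on the Lie algebra
$\mathfrak g$, extended bilinearly to $\mathfrak g_{\mathbb C}$. For site fields
it includes the sum over sites. The variables $U_\ell\in G$ on the links
$\ell=(x,\mu)$ transform by
$\delta_G(\lambda)U_\ell=\lambda_xU_\ell-U_\ell\lambda_{x+\hat\mu}$, and we
denote this vector field by $v_\lambda$. With $\|\cdot\|$ the maximum norm, let
\begin{equation*}
F_x=2\pi\xi_x=\log\bigl(U_{x,1}U_{x+\hat1,2}U_{x+\hat2,1}^{-1}U_{x,2}^{-1}\bigr),
\qquad M=\{U:\|F\|<\varepsilon_0\},
\end{equation*}
where $\varepsilon_0$ is so small that the logarithm is analytic and
$|\ad\xi_x|\le\frac14$. Around a reference field $U\in M$ we use complex
coordinates $u$, writing nearby fields as $e^{u_\ell}U_\ell$. The positive
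constants $c,C,m,\rho$ may change from line to line. They never depend on $L$ or
$U$.

A map $\Theta$ between spaces of lattice fields will be called \emph{local} if
it is holomorphic for $\|u\|<\rho$ and satisfies there
\begin{equation}\label{loc}
|\Theta_\ell|\le C,\qquad
|\partial\Theta_\ell/\partial u_{\ell'}|\le Ce^{-m\,d(\ell,\ell')},
\end{equation}
$d$ being the distance. A matrix or tensor is called local if contracting all
but one of its indices with further fields gives a local map. We need three
rules.

(L1) \emph{Jacobians, transposes, products and compositions of local objects are
local.} In a composition the inner map is assumed to vanish at the origin.
Indeed, by Cauchy's estimates on a smaller polydisc, every higher derivative of
$\Theta_\ell$ decays exponentially with the largest distance between $\ell$ and
its arguments. All sums over intermediate indices therefore converge, with a
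smaller $m$.

(L2) \emph{A local matrix $K(u)$ with $\|K(0)^{-1}\|_{\ell^2}\le C$ has a local
inverse.} Following \cite{CT}, conjugate $K(u)$ by the weight
$e^{m'd(\ell_0,\cdot)}$. By the Schur test the result differs from $K(0)$ by
$O(m'+\|u\|)$ in operator norm, so it has a bounded inverse for small $m'$ and
$u$. Thus $K^{-1}$ decays exponentially, and so does
$\partial K^{-1}=-K^{-1}(\partial K)K^{-1}$.

(L3) \emph{If $\Theta(y,u)$ is local, $\Theta(0,0)=0$ and
$\partial_y\Theta(0,0)=0$, then $y=\Theta(y,u)$ has a unique small solution,
which is local in $u$.} In the norm
$\max_\ell\sum_{\ell'}e^{m'd(\ell,\ell')}|K_{\ell\ell'}|$, $m'<m$, the Schwarz
lemma gives $\partial_y\Theta=O(\|y\|+\|u\|)$. Hence the equation is a
contraction, and $\partial_uy=(1-\partial_y\Theta)^{-1}\partial_u\Theta$ is
bounded in this norm. The rule remains valid if each $y_\ell$ is a function of
H\"older class $\frac12$ on an interval or a circle, and $\Theta$ is followed by
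an integration or by a projection onto Fourier modes $n\ge n_0$ or $n\le n_0$.
These operations are bounded in the H\"older norm. Moreover, by Cauchy's
estimates $\partial\Theta_\ell/\partial y_{\ell'}$ is Lipschitz in the maximum
norm with constant $Ce^{-md(\ell,\ell')}$, so the same bounds hold.

We now represent link variables by flat connections. Let $\Sigma$ be the torus
$\mathbb R^2/L\mathbb Z^2$ with a disc of radius $\frac14$ removed from the
centre of every plaquette. What remains of the plaquette with lower left corner
$x$ is the cell $x$. In it we use polar coordinates $(r,\theta)$, with
$\theta=0$ on the ray to $x$, and we put $t=\log4r$. A \emph{framed connection}
is a flat connection on $\Sigma$ together with a trivialization along each
boundary circle, in which the tangential component is $\xi_xd\theta$ with a
small constant $\xi_x$. Parallel transport between the points $\theta=0$ of
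neighbouring circles, along a ray, the link $\ell$ and the next ray, defines
$U_\ell$. Conversely, given $U$, the connection $\xi_xd\theta$ on the cell $x$
has the holonomy of the plaquette. These connections can therefore be glued
along the links to a framed connection $\cA_0$. Thus $M$ is the space of framed
connections modulo gauge transformations trivial on $\partial\Sigma$ \cite{Jef}.
Lattice gauge transformations are constant changes of the framings.

Nearby fields have representatives which depend locally on $u$. For each $\ell$
take a narrow strip around the segment joining the two adjacent holes, and a
function $\sigma_\ell$ which rises from 0 to 1 across it. Extend $u_\ell$ to the
strip by parallel transport from $x$. Then $\cA_0+\sum u_\ell\,d\sigma_\ell$ is
flat and has the link variables $e^uU$. Let $W$ be its parallel transport from
the point $\theta=0$, within a collar of the circle $x$. The function
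$e^{-\theta\xi_x(u)}W$ is single valued and close to 1. We cut off its logarithm
at the outer edge of the collar and use the result as a gauge transformation.
This gives a connection $\cA_u=\cA_0+O(\|u\|)$, holomorphic in $u$, which equals
$\xi_x(u)d\theta$ near the circle $x$. On each cell it depends only on the four
surrounding $u_\ell$. Its covariant derivative is denoted by $D$.

A tangent vector $w$ is represented by a $D$--closed one--form
$\alpha=\delta\cA$ whose tangential component is constant on each circle. It
vanishes if and only if $\alpha=Df$ with $f|_{\partial\Sigma}=0$. To see this,
note that $w=0$ gives $\alpha=Df$ with $f=0$ at the points $\theta=0$. Then $f$
is constant on the circles, because $in+\ad\xi_x$ is invertible for $n\neq0$.
Therefore
\begin{equation}\label{om}
\omega(w,w')=\int_\Sigma\langle\alpha\wedge\alpha'\rangle
\end{equation}
is well defined. It is closed, being the pull--back of a constant form, and it is
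gauge invariant and of finite range. The vector $v_\lambda$ is represented by
$-D\tilde\lambda$, where $\tilde\lambda=\lambda_x$ on the circle $x$. Stokes'
theorem gives
\begin{equation}\label{mom}
\omega(v_\lambda,\cdot\,)=d\langle\lambda,F\rangle .
\end{equation}

Next we select a harmonic representative of $w$. For a Sobolev section
$f\in H^1$ let $f_n$ be its Fourier coefficients on a boundary circle. Among the
sections with $f_0=0$ on every circle we look for a stationary point of
\begin{equation}\label{E}
E(f)=\int_\Sigma\langle\gamma\wedge*\gamma\rangle
+2\pi\sum_{x}\sum_{n\ne0}\langle f_{-n},N_nf_n\rangle,
\qquad\gamma=\alpha-Df,
\end{equation}
where $N_n=|n|-i\sgn(n)\ad\xi_x$. At $u=0$ the matrix $N_n$ is hermitean and
$N_n\ge|n|/2$. Since $\cA_0$ has no radial component, integration along rays
bounds the $L^2$ norm of $f$ on a cell by the $L^2$ norms of $Df$ and of the
boundary value. Hence the quadratic part of $E$ is coercive, uniformly, for the
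norm whose square is
$\|f\|_{L^2}^2+\|Df\|_{L^2}^2+\sum|n||f_n|^2$. For small complex $u$ it changes
by $O(\|u\|)$ in this norm. By the Lax--Milgram theorem there is a unique
stationary point, holomorphic in $u$. The resulting $\gamma$ depends only on $w$.

Stationarity means $D{*\gamma}=0$ together with the first of the boundary
relations
\begin{equation}\label{bc}
\gamma_{t,n}=-N_nf_n,\qquad\gamma_{\theta,n}=-(in+\ad\xi_x)f_n\qquad(n\ne0).
\end{equation}
The second one holds because $\alpha_\theta$ is constant. Eliminating $f_n$ gives
$\gamma_{\theta,n}=i\sgn(n)\gamma_{t,n}$. The conditions on $\gamma$ can
therefore be stated as follows:
\begin{equation}\label{H}
\begin{split}
&\gamma^{1,0}\ \text{is $D$--closed and has no boundary modes with }n<0,\\
&\gamma^{0,1}\ \text{is $D$--closed and has no boundary modes with }n>0.
\end{split}
\end{equation}
Near a circle a closed $(1,0)$--form has the form $e^{-it\ad\xi_x}b(s)\,ds/s$,
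with $s=e^{t+i\theta}$ and $b$ holomorphic. Condition (\ref{H}) says that $b$
extends over the hole, and similarly for $\gamma^{0,1}$. In particular $\gamma$
is smooth up to the boundary. Conversely, any $\gamma$ obeying (\ref{H})
determines the $f_n$ by (\ref{bc}). For any extension $f$ of these boundary
values, $\alpha=\gamma+Df$ represents a tangent vector and $f$ is the stationary
point. So $w\mapsto\gamma$ is a bijection onto the solutions of (\ref{H}).

The lattice Hodge operator is now defined by
\begin{equation*}
J:\quad\gamma\mapsto*\gamma,\qquad f_n\mapsto-i\sgn(n)f_n .
\end{equation*}
It is gauge covariant, it is real for real $u$, and $J^2=-1$. Insert
$\alpha=\gamma+Df$ into (\ref{om}) and integrate by parts. Since $f_0=0$ one
finds
\begin{equation*}
\omega(w,w')=\int_\Sigma\langle\gamma\wedge\gamma'\rangle
-2\pi\sum_{x,n}\langle f'_{-n},(in+\ad\xi_x)f_n\rangle ,
\end{equation*}
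and hence
\begin{equation}\label{g}
g(w,w')\equiv\omega(w,Jw')=\int_\Sigma\langle\gamma\wedge*\gamma'\rangle
+2\pi\sum_{x,n}\langle f'_{-n},N_nf_n\rangle .
\end{equation}
This form is symmetric, so $J$ preserves $\omega$ and $g$. The eigenspaces $T'$
and $T''$ of $J$, with eigenvalues $i$ and $-i$, are then Lagrangian. They
consist of the $(0,1)$-- and the $(1,0)$--forms, respectively.

Let us show that at $u=0$, for real $w$,
\begin{equation}\label{bounds}
c\sum_\ell|w_\ell|^2\le g(w,w)\le C\sum_\ell|w_\ell|^2 .
\end{equation}
The upper bound follows from $g(w,w)=\min E\le E(0)$. For the lower bound, recall
that $\gamma^{1,0}$ is holomorphic in unitary parallel frames. The mean value
inequality, and near the hole the maximum principle for $b(s)$, bound its
supremum on a cell by its $L^2$ norm on that cell and the eight neighbouring
ones. The same holds for $\gamma^{0,1}$. By (\ref{bc}) the boundary values of $f$
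are bounded by the same quantity. Finally, $w_\ell$ is a line integral of
$\gamma$ plus two boundary values of $f$. Squaring and summing over $\ell$ proves
(\ref{bounds}).

To prove locality, let $\alpha_\ell=\partial\cA_u/\partial u_\ell$, which is
supported in two cells, and let $f_\ell$ be the corresponding stationary point.
Take a smoothed distance function $d_\ell$ from $\ell$ which has bounded gradient
and is constant near each hole. Multiplication by $e^{md_\ell}$ preserves the
condition $f_0=0$ and commutes with the boundary term of (\ref{E}). Conjugation by
it changes the quadratic form by $O(m)$. For small $m$ coercivity persists, so
$e^{md_\ell}f_\ell$ has uniformly bounded norm. By stationarity,
\begin{equation*}
g_{\ell\ell'}=\int_\Sigma\langle(\alpha_\ell-Df_\ell)\wedge*\alpha_{\ell'}\rangle ,
\end{equation*}
which is therefore $O(e^{-md(\ell,\ell')})$. Again by stationarity, a derivative
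of (\ref{g}) with respect to $u_{\ell''}$ acts only on the explicit $\cA_u$,
$\alpha$ and $\xi$. These vary only in the two cells adjacent to $\ell''$, so the
derivative is $O(e^{-md(\ell,\ell'')-md(\ell',\ell'')})$. Thus $g$ is local. By
(\ref{bounds}) and (L2), so are $g^{-1}$, $J=-g^{-1}\omega$ and
$\omega^{-1}=Jg^{-1}$.

It remains to check integrability. Let $\beta\in T''$ be small. Then
$\cA_0+\beta$ is flat, and its tangential component on a circle is
$\xi_x+\sum_{n\ge0}\beta_ns^n$. Since $in+\ad\xi_x$ is invertible for $n\ge1$, the
implicit function theorem gives a gauge transformation $h(s)=1+O(s)$ which
reduces this component to the constant $\xi_x+\beta_0$. It is holomorphic in the
disc and depends holomorphically on $\beta$. Extending $h$ to $\Sigma$, we get a
holomorphic family of framed connections, whose tangent vectors are
\begin{equation*}
h\,\delta\beta\,h^{-1}-D(\delta h\,h^{-1}).
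\end{equation*}
The first term is a closed $(1,0)$--form without negative boundary modes, and
$\delta h\,h^{-1}$ has only positive ones. Hence the family is everywhere tangent
to $T''$. At $\beta=0$ its differential is the identity. So an integral manifold
of $T''$ passes through every $U\in M$, and $(g,J,\omega)$ is a K\"ahler
structure. By analyticity $T'$ and $T''$ are integrable for complex $u$ as well.

At $U=1$ the constant field $w_{x,\mu}=c_\mu$ is represented by
$\gamma=c_\mu dx^\mu$, whose two parts contain only the modes $n=\pm1$. On each
circle $f$ is $-c_\mu x^\mu$, with $x^\mu$ measured from the centre. The boundary
term in (\ref{g}) equals $\pi|c|^2/16$ per hole, which restores the missing area.
Consequently,
\begin{equation}\label{zero}
J=*,\qquad g=1\qquad\text{at $U=1$ and zero momentum.}
\end{equation}

The exponential tails of $J$ cannot be removed. Take $G=U(1)$ on the infinite
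lattice, and consider any constant, translation invariant K\"ahler structure
satisfying (\ref{mom}) and (\ref{zero}). Suppose that $J$ has finite range. Then
the image of $\frac12(1-iJ)$ is a projective module of rank one over the Laurent
polynomials in $e^{iq_1},e^{iq_2}$. This ring has unique factorization, so the
module is free (compare \cite{CMST}). The $T'$--component of the pure gauge mode
$v_\mu=e^{iq_\mu}-1$ is therefore described by a complex function on the
Brillouin zone. By (\ref{zero}) this function has a zero of index $\pm1$ at
$q=0$, so it must have another zero. There $Jv=-iv$ with $v\ne0$, and
$g(v,\bar v)=i\omega(v,\bar v)$. The right--hand side vanishes by (\ref{mom}),
which contradicts the positivity of $g$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\heading{The complexified gauge fields $A\pm iV$ on the lattice}

In this section we add the field $V_\mu$ and obtain a local hyperk\"ahler
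structure. We use the equations of \cite{GK} for the Feix--Kaledin metric, and
solve them with bounds independent of $L$.

We first need adapted coordinates. Split $u=u'+u''$ according to the eigenspaces
$T'_0$, $T''_0$ at $u=0$. By (L2), $T''$ at the point $u$ is the graph of a local
matrix $B(u):T''_0\to T'_0$, with $B(0)=0$. The leaf of $T''$ through $u$ meets
$T'_0$ at the point $z=y(0)$, where
\begin{equation*}
y(\tau)=u'-\int_\tau^1B\bigl(y(\tau')+\tau'u''\bigr)u''\,d\tau' .
\end{equation*}
By (L3), $z=u'+O(u^2)$ is local. In the same way we obtain
$\tilde z=u''+O(u^2)$, which is constant on the leaves of $T'$. The map
$u\mapsto(z,\tilde z)$ has a local inverse, again by (L3). In these coordinates
$\omega$ has only mixed components. Let $\omega_0$ be its value at the origin, and
define $p\in T''_0$ and $\tilde p\in T'_0$ by
\begin{equation*}
\omega_0(w',p)=\int_0^1\omega_{(z,\tau\tilde z)}(w',\tilde z)\,d\tau,\qquad
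\omega_0(\tilde p,w'')=\int_0^1\omega_{(\tau z,\tilde z)}(z,w'')\,d\tau
\end{equation*}
for all $w'\in T'_0$, $w''\in T''_0$. These maps are local, with
$p=\tilde z+O(u^2)$ and $\tilde p=z+O(u^2)$. Since $\omega$ is closed,
\begin{equation}\label{darb}
\omega=\omega_0(dz\wedge dp)=\omega_0(d\tilde p\wedge d\tilde z).
\end{equation}

Now consider small loops $\cU(\zeta)$, $\zeta=e^{i\vartheta}$, of complex link
fields, subject to the following condition:
\begin{equation}\label{tw}
z\ \text{and}\ \zeta p\ \text{extend holomorphically to }|\zeta|<1,\qquad
\tilde z\ \text{and}\ \zeta^{-1}\tilde p\ \text{to }|\zeta|>1,
\end{equation}
the point at infinity included. Two systems of Darboux coordinates adapted to the
same foliation are related by $z\mapsto k(z)$,
$p\mapsto(\partial k)^{-T}p+l(z)$ with holomorphic $k$ and $l$. So (\ref{tw}) does
not depend on the reference field. It is equivalent to
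\begin{equation}\label{fix}
z=z_0+\zeta z_1+[z-\tilde p]_{\ge2},\qquad
\tilde z=\tilde z_0+\zeta^{-1}\tilde z_1+[\tilde z-p]_{\le-2},
\end{equation}
where the brackets project onto the indicated powers of $\zeta$. Their arguments
are of second order. By (L3) there is a unique small solution, and it is local in
the data $z_0,z_1,\tilde z_0,\tilde z_1$, uniformly in $\zeta$.

Let $V=V'+V''$ be a real tangent vector at $U$, i.e., a $\mathfrak g$--valued
link field. For small $\varepsilon<\varepsilon_0$ we define the space of
admissible fields by
\begin{equation*}
\cN=\{X=(U,V):\ \|F\|<\varepsilon,\ \|V'\|<\varepsilon\}.
\end{equation*}
To $X$ we assign the loop with $z_0=\tilde z_0=0$, $z_1=iV'$ and
$\tilde z_1=iV''$. Under a change of coordinates $z_0$ and $z_1$ transform as a
point and a tangent vector. Hence the loop of a neighbouring point $(e^uU,V)$ has,
in the chart at $U$, the data $z(u)$, $i\,dz(V)$, $\tilde z(u)$,
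$i\,d\tilde z(V)$. It is therefore local in $(u,V)$. By uniqueness the assignment
is gauge covariant, and
\begin{equation}\label{real}
\cU(-\zeta;U,V)=\overline{\cU(\zeta;U,V)}=\cU(\zeta;U,-V),
\end{equation}
where the bar is the conjugation of $G_{\mathbb C}$ fixing $G$. At $V=0$ the loop
is constant. Its variation along a tangent vector $(w,v)$ of $\cN$ is
\begin{equation}\label{lin}
\delta\cU(\zeta)\,\cU^{-1}=w+i(\cos\vartheta+J\sin\vartheta)v .
\end{equation}
Thus $\cU(\pm1)$ are the lattice versions of $A_\mu\pm iV_\mu$.

Let $\Omega(\zeta)$ be the pull--back of $\omega$ under $X\mapsto\cU(\zeta)$. By
(\ref{tw}), the first expression in (\ref{darb}) contains no power below
$\zeta^{-1}$ and the second none above $\zeta$. Together with (\ref{real}) this
gives
\begin{equation}\label{Om}
\Omega(\zeta)=\omega_1+i\omega_2\cos\vartheta+i\omega_3\sin\vartheta ,
\end{equation}
with real, closed, gauge invariant and local two--forms $\omega_k$. At $V=0$,
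Eq.~(\ref{lin}) shows that $\omega_k=\hat g(I_k\,\cdot,\cdot)$, where
\begin{equation}\label{flat}
\hat g=g\oplus g,\quad I_1(w,v)=(Jw,-Jv),\quad I_2(w,v)=(Jv,Jw),\quad
I_3(w,v)=(-v,w).
\end{equation}
Elsewhere on $\cN$ the $\omega_k$ differ from these values by $O(\varepsilon)$ in
operator norm. By (\ref{bounds}) they remain uniformly non--degenerate.

We claim that they form a hyperk\"ahler triple. Define $I_k$ by
$\omega_2=\omega_3(I_1\cdot,\cdot)$ and its cyclic permutations. The form
$\Omega(\zeta)$ is pulled back from a complex manifold of dimension
$\frac12\dim\cN$, so its rank is at most $\frac12\dim\cN$. This is an algebraic
condition on the null vector $(1,i\cos\vartheta,i\sin\vartheta)$. It therefore
holds on the whole complex null cone, and in particular for
$\omega_2\mp i\omega_3$. The kernels of these two forms are the eigenspaces of
$I_1$ with eigenvalues $\pm i$. Each has at least half the dimension, so
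$I_1^2=-1$. Likewise $I_2^2=I_3^2=-1$. The definitions give $I_2I_1I_3=1$, and
hence $I_1I_2=I_3$.

Put $\hat g=-\omega_1(I_1\cdot,\cdot)$. Then $\omega_k=\hat g(I_k\cdot,\cdot)$ for
all $k$. Antisymmetry of $\omega_k$ gives
$\hat g(Y,Z)=\hat g(I_kZ,I_kY)$, and applying this for $k=3,2,1$ shows that
$\hat g$ is symmetric. It is uniformly positive, being close to $g\oplus g$. Since
the three forms are closed, the $I_k$ are integrable and parallel by Hitchin's
lemma \cite[Lemma 6.8]{Hit}. By (L1) and (L2), the tensors $\hat g$, $I_k$ and the
curvature of $\hat g$ are local.

The moment maps are obtained from the plaquettes. By (\ref{mom}),
$d\langle\lambda,F(\cU(\zeta))\rangle=\Omega(\zeta)(v_\lambda,\cdot)$. Hence the
Fourier modes of $F(\cU(\zeta))$ with $|n|\ge2$ are locally constant on $\cN$.
They vanish at $V=0$, and the set of admissible $V$ is convex, so they vanish
identically. We conclude that
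\begin{equation}\label{Phi}
F(\cU(\zeta))=\Phi_1+i\Phi_2\cos\vartheta+i\Phi_3\sin\vartheta,\qquad
d\langle\lambda,\Phi_k\rangle=\omega_k(v_\lambda,\cdot\,),
\end{equation}
with real, local and gauge covariant site fields $\Phi_k$. The equations
$\Phi_k=0$ are a lattice version of Hitchin's equations \cite{Hit}: they say that
$\cU(\zeta)$ is flat for every $\zeta$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\heading{Realization of the shift and co--shift operators and of the
$\star$--operation}

We can now establish (i) and (ii). Besides $X\in\cN$ we introduce an odd tangent
vector $\psi$, so that functions of $X$ and $\psi$ are differential forms on
$\cN$. On the sites we place a complex scalar $\phi$ with conjugate $\bar\phi$,
four odd fields $\chi_A$, $A=0,\dots,3$, and three real auxiliary fields $H_k$.
All site fields are in the adjoint representation. In coordinates $X^m$ we define
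an odd derivation by
\begin{equation}\label{Q0}
\begin{aligned}
Q_0X^m&=\psi^m,& Q_0\psi^m&=v_\phi^m,& Q_0\phi&=0,\\
Q_0\bar\phi&=2i\chi_0,& Q_0\chi_0&=-\tfrac i2[\phi,\bar\phi],&&\\
Q_0\chi_k&=H_k,& Q_0H_k&=[\phi,\chi_k].&&
\end{aligned}
\end{equation}
It satisfies $Q_0^2=\delta_G(\phi)$. We also define three even derivations, which
annihilate the bosons and act on the fermions by
\begin{equation}\label{R}
R_j\psi=I_j\psi,\qquad R_j\chi_0=\chi_j,\qquad
R_j\chi_k=-\delta_{jk}\chi_0-\epsilon_{jkl}\chi_l .
\end{equation}
With $I_0=1$, the four vectors $I_A\psi$ transform under $R_j$ by the same
antisymmetric matrices as the $\chi_A$. The commutators $Q_j=[R_j,Q_0]$ annihilate
$\phi$, and on the other fields they read
\begin{equation}\label{Qk}
\begin{aligned}
Q_jX^m&=(I_j\psi)^m,&
Q_j\psi^m&=-(I_jv_\phi)^m-\psi^n\partial_n(I_j)^m{}_p\,\psi^p,\\
Q_j\bar\phi&=2i\chi_j,&
Q_j\chi_k&=-\tfrac i2\delta_{jk}[\phi,\bar\phi]+\epsilon_{jkl}H_l,\\
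Q_j\chi_0&=-H_j,&
Q_jH_k&=-[\phi,\delta_{jk}\chi_0+\epsilon_{jkl}\chi_l].
\end{aligned}
\end{equation}

To compute their algebra, let $n$ be a unit vector and $R=n_jR_j$. The complex
structure $n_jI_j$ is integrable, and $R$ acts on its $(p,q)$--forms as $i(p-q)$.
Both $d=\partial+\bar\partial$ and the contraction with $v_\phi$ are sums of
pieces which change $p-q$ by $\pm1$. On the site fields the analogous statement
holds because $R^2\chi_A=-\chi_A$. Therefore $[R,[R,Q_0]]=-Q_0$, and
\begin{equation*}
e^{\tau R}Q_0e^{-\tau R}=Q_0\cos\tau+n_jQ_j\sin\tau .
\end{equation*}
Gauge transformations preserve the $I_j$, so $R$ commutes with $\delta_G(\phi)$.
The square of the right--hand side is thus $\delta_G(\phi)$ for all $n$ and
$\tau$. Without any use of field equations we obtain
\begin{equation}\label{cliff}
\{Q_A,Q_B\}=2\delta_{AB}\,\delta_G(\phi).
\end{equation}

The action is $S=Q_0\Psi$, with the gauge invariant fermion
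\begin{equation*}
\Psi=\langle\chi_k,\tfrac12H_k+i\Phi_k\rangle+\tfrac12\hat g(v_{\bar\phi},\psi)
-\tfrac i4\langle\chi_0,[\phi,\bar\phi]\rangle .
\end{equation*}
Using (\ref{Phi}) one finds
\begin{align}\label{S}
S={}&\tfrac12\langle H_k,H_k\rangle+i\langle H_k,\Phi_k\rangle
+\tfrac12\hat g(v_{\bar\phi},v_\phi)
-\tfrac18\langle[\phi,\bar\phi],[\phi,\bar\phi]\rangle\nonumber\\
&+i\,\hat g(v_{\chi_A},I_A\psi)-\tfrac12\langle\chi_A,[\phi,\chi_A]\rangle
+\tfrac12\hat g(\nabla_\psi v_{\bar\phi},\psi),
\end{align}
where $\nabla$ is the Levi--Civita connection of $\hat g$. The Boltzmann weight is
$\exp(-S/e^2a^2)$, with $e$ the gauge coupling. After integration over $H_k$ the
bosonic part is real and non--negative, since $[\phi,\bar\phi]$ is imaginary. Every
coefficient in (\ref{S}) is local by Section 3. This proves (i).

We have $Q_0S=\delta_G(\phi)\Psi=0$, and we now show that $R_jS=0$. The bosonic
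terms are inert. The first two fermionic terms are invariant because $\chi_A$ and
$I_A\psi$ rotate by the same antisymmetric matrices. The last term is, up to its
coefficient, the exterior derivative of the one--form
\begin{equation*}
\hat g(v_{\bar\phi},\cdot\,)=d\langle\bar\phi,\Phi_j\rangle\circ I_j
\qquad\text{(no sum over $j$).}
\end{equation*}
It is therefore a multiple of $\partial\bar\partial\langle\bar\phi,\Phi_j\rangle$
in the complex structure $I_j$. It has type $(1,1)$ and is annihilated by $R_j$.
Consequently $Q_AS=0$ for all $A$.

As measure we take $dX\,d\psi$, which is independent of the coordinates, times the
flat measure for the site fields. In a right invariant frame this is the ordinary
product of Haar, Lebesgue and Berezin measures. In (\ref{Q0}) no variable occurs
in its own variation, so $Q_0$ is divergence free. The $R_j$ are divergence free
because they are traceless. Hence all $Q_A$ preserve the measure.

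The shift and co--shift operators are
\begin{equation}\label{shift}
Q=\frac{Q_0-iQ_3}{\sqrt2},\quad\bar Q=\frac{Q_1-iQ_2}{\sqrt2},\quad
\sQb=\frac{Q_0+iQ_3}{\sqrt2},\quad\sQ=-\frac{Q_1+iQ_2}{\sqrt2}.
\end{equation}
By (\ref{cliff}) they are strictly nilpotent and have the anticommutators
(\ref{alg}). The duality operation is defined by
\begin{equation}\label{star}
\star:\qquad V\mapsto-V,\qquad\chi_{2,3}\mapsto-\chi_{2,3},\qquad
H_{2,3}\mapsto-H_{2,3},
\end{equation}
with $\psi$ transforming as $dX$ and the other fields unchanged. By (\ref{real}) it
replaces $\zeta$ by $-\zeta$. Hence it preserves $\hat g$, $I_1$, $\Phi_1$ and
reverses $I_{2,3}$, $\Phi_{2,3}$. It follows that $\star$ preserves $S$ and the
measure, commutes with $Q_0,Q_1$ and anticommutes with $Q_2,Q_3$. Inserting this
into (\ref{shift}) gives the last two relations in (\ref{alg}), which completes the
proof of (ii).

In the continuum $A_\mu-iV_\mu$ is invariant under the shifts and $A_\mu+iV_\mu$
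under the co--shifts \cite{GM1}. This also remains exact. The kernel of the
differential of $X\mapsto\cU(\mp1)$ has at least half the dimension and lies in
the kernel of $\omega_1\mp i\omega_2$. It therefore equals that kernel, which is
the eigenspace $I_3=\pm i$. The variations $QX$ and $\bar QX$ lie in the eigenspace
$I_3=i$, and their duals in $I_3=-i$. Thus
\begin{equation*}
Q\,\cU(-1)=\bar Q\,\cU(-1)=0,\qquad\sQ\,\cU(1)=\sQb\,\cU(1)=0,
\end{equation*}
and the Wilson loops of $\cU(\mp1)$ are exact observables interchanged by $\star$.

The operation (\ref{star}) does not act on positions, whereas those of
\cite{GM1,GM2} also transform $\partial_\mu$. Our construction on $\Sigma$ is
invariant under a quarter turn about the centre of a hole, provided $\cN$ is
replaced by the intersection of its four rotated images. Composing (\ref{star})
with this symmetry gives the duality of \cite{GM2} on $\partial_\mu$, $A_\mu$ and
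$V_\mu$. It interchanges shifts and co--shifts in the same way.

The invariance of action and measure gives the Ward identities
\begin{equation*}
\int(Q_A\mathcal O)\,e^{-S/e^2a^2}=0
\end{equation*}
for every smooth $\mathcal O$ whose support in the bosonic variables is compact.
For other insertions there may be surface terms at the boundary of $\cN$ or at
large $\phi$. We do not estimate them here. In particular, the classical flat
directions of $V$ and $\phi$ need an infrared regulator, as they do on the
orbifold lattices \cite{CKKU}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\heading{The continuum limit and the twists of $N=4$ and $N=16$ SYM}

We turn to (iii). Take smooth fields on a torus of fixed size $La$ and put
$U_{x,\mu}=\exp aA_\mu(ax)$. The samples of $V,\phi,\bar\phi$ are multiplied by
$a$, those of the fermions by $a^{3/2}$ and those of $H_k$ by $a^2$. We use the
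chart at $U=1$. On such samples a translation invariant local map can be Taylor
expanded, both in the fields and in the separations of their arguments, with
remainders controlled by (\ref{loc}) and (L1). To leading order each kernel is
replaced by its value at $U=1$, $V=0$ and zero momentum. From (\ref{zero}) and
(\ref{lin}) we get
\begin{equation*}
\log\cU_{x,\mu}(\zeta)=a\,(A+iV\cos\vartheta+i{*V}\sin\vartheta)_\mu
+a^2Y_\mu+O(a^3),
\end{equation*}
where $Y_\mu$ and its first derivatives are uniformly bounded. At order $a^2$ the
field $Y_\mu$ drops out of the plaquette. So (\ref{Phi}) gives, up to $O(a^3)$,
\begin{equation}\label{Phic}
\Phi_1=a^2\bigl(F_{12}-[V_1,V_2]\bigr),\quad
\Phi_2=a^2(D_1V_2-D_2V_1),\quad\Phi_3=a^2D^\mu V_\mu .
\end{equation}
Similarly $v_\phi=a^2(-D_\mu\phi,[\phi,V_\mu])+O(a^3)$, and $\hat g$, $I_k$ reduce
to (\ref{flat}) with $g=1$, $J=*$. In the last term of (\ref{S}) the Christoffel
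symbols multiply $v_{\bar\phi}=O(a^2)$, so they are negligible against
$\partial_\psi v_{\bar\phi}\simeq[\bar\phi,\psi]$.

Every term of (\ref{S}) is thus $a^4$ times its continuum counterpart, with an
error $O(a^5)$ per site, and $S/a^2$ converges. After elimination of $H_k$ the
bosonic part of the limit is
\begin{align*}
\int d^2x\,\Bigl\{&\tfrac14\langle F^{\mu\nu}(A-iV),F_{\mu\nu}(A+iV)\rangle
+\tfrac12\langle D^\mu V_\mu,D^\nu V_\nu\rangle
+\tfrac12\langle D^\mu\phi,D_\mu\bar\phi\rangle\\
&+\tfrac12\langle[V^\mu,\bar\phi],[V_\mu,\phi]\rangle
-\tfrac18\langle[\phi,\bar\phi],[\phi,\bar\phi]\rangle\Bigr\},
\end{align*}
in agreement with \cite{GM1}. To identify the whole action, regard $(A_\mu,V_\mu)$
as a gauge field in four dimensions which is independent of $x^3,x^4$. Then
(\ref{Phic}) lists the components $F_{12}-F_{34}$, $F_{14}-F_{23}$,
$F_{13}-F_{42}$ of its anti--selfdual curvature. The limit of $Q_0\Psi$ is
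therefore the dimensional reduction of Witten's twisted $N=2$, $D=4$ action
\cite{Wit}. This is $N=8$, $D=2$ SYM with the twist of \cite{GM1}, which proves
(iii).

For (iv), expand around $U=1$, $V=0$, $\phi=0$. The free fermion action is
$i\hat g(\cD\chi,\psi)$, where
\begin{equation*}
\cD\chi=v_{\chi_0}-I_kv_{\chi_k}.
\end{equation*}
This is a square matrix, with $4\dim\mathfrak g$ components per site on either
side. In $\hat g(\cD\chi,\cD\chi)$, evaluated on commuting $\chi$, every cross term
has the form
$\omega_k(v_\lambda,v_{\lambda'})=\langle\lambda,[\lambda',\Phi_k]\rangle$ and
vanishes in this background. Hence
\begin{equation*}
\hat g(\cD\chi,\cD\chi)=\sum_Ag(v_{\chi_A},v_{\chi_A}),\qquad
(v_\lambda)_{x,\mu}=\lambda_x-\lambda_{x+\hat\mu}.
\end{equation*}
By (\ref{bounds}) all singular values of $\cD$ at momentum $q$ lie between
$c\,\hat q$ and $C\hat q$, where $\hat q^{\,2}=4\sum_\mu\sin^2(q_\mu/2)$. So $\cD$
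is singular only at $q=0$. The linearized $\Phi_k$, together with the background
gauge condition, are the components of the adjoint of $\cD$. The kinetic term of
$\phi$ is $\frac12g(v_{\bar\phi},v_\phi)$. Thus the bosons have no additional zero
modes either, and (iv) follows.

For $N=4$ we use $M$ in place of $\cN$, with $\hat g=g$, $I_1=J$ and $\Phi_1=F$. We
keep only $\chi_0,\chi_1$ and $H_1$. The proofs above apply to $Q_0$ and $Q_1$
without change, and give the $(2,2)$ theory with two exact supercharges. In this
case the surface terms at the boundary of $M$ can be removed by the device of
\cite{Sug}. Consider
\begin{equation*}
S=\tfrac12Q_0Q_1\Bigl(\langle\bar\phi,F\rangle
-\sum_xh_x\langle\chi_{0,x},\chi_{1,x}\rangle\Bigr),
\end{equation*}
which is invariant for any gauge invariant functions $h_x$ of $U$. For $h_x=1$ it
equals (\ref{S}). For $h_x=1-|F_x|^2/\varepsilon_0^2$ it has the same classical
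limit, and integration over $H_1$ produces the terms $|F_x|^2/2h_x$. The weight then
vanishes at the boundary together with all its derivatives.

For $N=16$ we use the following result \cite{ST}. Let a compact group act on a
hyperk\"ahler manifold, preserving $\hat g$ and $I_k$, with equivariant moment maps
$\Phi_k$. Then the sigma model can be coupled to the six--dimensional vector
multiplet of this group in such a way that the action has eight supersymmetries.
They close on--shell on gauge covariant translations. The sigma model terms are
universal contractions of the fields with $\hat g$, $I_k$, $v_\lambda$,
$\nabla v_\lambda$, $\Phi_k$ and the Riemann tensor. The latter occurs only in a
four--fermion term.

We apply this to $\cN$ and the group $G^\Lambda$. We take all fields independent of
the six coordinates, and Wick rotate the time component of the vector. The vector
becomes a sextet of site scalars $M^{\alpha\beta}$, the Lorentz group becomes a
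global $SU(4)$, and the translations become $\delta_G(M^{\alpha\beta})$. We thus
obtain a local lattice action which is exactly invariant under eight supercharges.
On--shell they obey the $N_T=8$ algebra of \cite{GM2}. The reflection $V\mapsto-V$,
accompanied by the R--rotation which reverses $I_2$ and $I_3$, is again a symmetry.
Up to phases it interchanges the four shifts with the four co--shifts.

The sigma model fermions now form two odd tangent vectors. As measure we take the
Riemannian volume of $\cN$ times their covariantly constant Berezin density. In
coordinates this gives a factor $(\det\hat g)^{-1/2}$, whose logarithmic derivative
is local by (L2). The variation of $X$ is linear in these fermions with covariantly
constant coefficients, and their covariant variation does not contain them. In
normal coordinates the divergence of a supercharge therefore vanishes at the origin,
which is an arbitrary point. No field of the vector multiplet occurs in its own
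variation. Hence the measure is invariant.

Finally, the four--fermion term is $O(a^6)$ per site and drops out of the classical
limit. The other terms converge as before. Their limit is the same model with the
flat space of pairs $(A_\mu,V_\mu)$ as target and with the moment maps (\ref{Phic}).
This is ten--dimensional SYM, written in a $6+4$ splitting and reduced to $D=2$. The
free fermion operator consists of two copies of $\cD$, so there are no doublers.
Thus the $N=16$ theory, too, keeps all of its scalar supercharges on the lattice.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
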